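\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[On chiral Potts $R$-matrices]{On chiral Potts $R$-matrices for quantum affine algebras of types $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct chiral Potts $R$-matrices of types $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$, for all $n\geq 2$ and all roots of unity of odd order $N\geq3$. They act on the $N^n$-dimensional cyclic modules that arise from solutions of Liu's shiftability equations. They satisfy the Yang--Baxter equation, and their rapidities lie on explicit curves of high genus. We also show that every module of this kind which commutes with a generic one lies on its curve.
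\end{abstract}

\section{Introduction}

Let $U$ be a quantum affine algebra at a root of unity $q$ of odd order $N$. This paper concerns its \emph{minimal cyclic} modules, that is, the modules with one-dimensional weight spaces on which all Chevalley generators are invertible. The universal $R$-matrix does not act on such modules, and $V\otimes V'$ is usually not isomorphic to $V'\otimes V$. The problem is to decide when they are isomorphic, and whether the intertwiners solve the Yang--Baxter equation.

For $A_1^{(1)}$ the answer is the chiral Potts model \cite{AMPTY,BPA}, as Bazhanov and Stroganov discovered \cite{BS}. Its rapidities lie on a curve of genus greater than one. The type $A_n^{(1)}$ was settled by Bazhanov--Kashaev--Mangazeev--Stroganov \cite{BKMS} and by Date--Jimbo--Miki--Miwa \cite{DJMM1}, and the latter authors also treated $A_2^{(2)}$ \cite{DJMM2}. Minimal cyclic modules of other types were constructed at the same time \cite{AC,CP}. To our knowledge, the $R$-matrix problem has remained open for all other affine types since 1991. For generic $q$, Kuniba and Okado \cite{KO} found the $R$-matrices of the $q$-oscillator modules; these depend only on a ratio of spectral parameters.

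Liu \cite{Liu} attached to each Cartan matrix a system of difference equations, the \emph{shiftability condition}. Its solutions give multiplicity-free modules through the weighting procedure of Mathieu and Nilsson \cite{Ni}. For $q$ not a root of unity, he proved that the affine types with a solution are exactly $A_n^{(1)}$, $C_n^{(1)}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. We take the analogous modules at a root of unity and solve the $R$-matrix problem for the last three series. For each $n\geq2$ and each odd $N\geq3$ we obtain regular solutions of the Yang--Baxter equation on $\C^{N^n}\otimes\C^{N^n}$ (Theorem \ref{main}). Their rapidity curves have genus
\[
1+N^n\big((2n-1)N-2n\big)\ \text{ for } C_n^{(1)},\qquad 1+N^n\big(2nN-2n-1\big)\ \text{ for } A_{2n}^{(2)},\ D_{n+1}^{(2)}.
\]
We also prove a converse: a module given by the construction can commute with a generic one only if both lie on the same curve (Theorem \ref{converse}). Together with the work on type $A$, this covers every affine type in Liu's list, at roots of unity of odd order.

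The modules are tensor products of factors attached to $n$ ``layers'', which lets us build the intertwiner one layer at a time. A system of commutator equations, equivalent to a one-sided version of Liu's system, has no solution, which gives the irreducibility of tensor products and hence the Yang--Baxter equation. Viewing the type $A$ model as a layered three-dimensional one is due to Bazhanov and Baxter \cite{BB}. Closing the layers with boundary vectors is an idea of Kuniba and Sergeev \cite{KS}, used for generic $q$ in \cite{KO}. Local operators like that of Lemma \ref{local} are known from \cite{KV,DL,SMS,KKS}, and the limit in Proposition \ref{irr} follows an idea of Kazhdan and Soibelman \cite{KaS}.

Section \ref{S2} fixes notation. Section \ref{S3} constructs the modules and studies their tensor products. Section \ref{S4} introduces the curves and states the two theorems. The $R$-matrices are built in Section \ref{S5}, and the converse is proved in Appendix \ref{App}.

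\textsc{Conventions}. The ground field is $\C$, $N\geq3$ is odd, and $q$ is a primitive $N$-th root of unity. We take $q^{1/2}=q^{(N+1)/2}$ and $\Z_N=\Z/N\Z$. If the $N$-th power of an operator $A$ is a scalar, we denote that scalar by $\bar A$. The flip of two tensor factors is $P$.

\section{Preliminaries and notations}\label{S2}

\subsection{Quantum affine algebras}
Fix $n\geq2$ and put $I=\{0,\dots,n\}$. Let $(\epsilon_0,\epsilon_n)$ be $(2,2)$, $(2,1)$ or $(1,1)$ for the type $C_n^{(1)}$, $A_{2n}^{(2)}$ or $D_{n+1}^{(2)}$, respectively. With $e_1,\dots,e_n$ the standard orthonormal basis of $\Z^n$, set
\[
\gamma_0=-\epsilon_0e_1,\qquad \gamma_i=e_i-e_{i+1}\ \ (0<i<n),\qquad \gamma_n=\epsilon_ne_n,\qquad q_{ij}=q^{(\gamma_i,\gamma_j)}.
\]
The Cartan matrix has entries $2(\gamma_i,\gamma_j)/(\gamma_i,\gamma_i)$. We have $\sum_i k_i\gamma_i=0$, where $k_0=2/\epsilon_0$, $k_n=2/\epsilon_n$ and $k_i=2$ otherwise. Modulo $N$ the $\gamma_i$ are distinct, and any $n$ of them form a basis of $\Z_N^n$.

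As in type $A$, the quantum affine algebra has to be enlarged by central elements. Let $U$ be generated by $E_i,F_i$ and commuting invertible elements $K_i,L_i$ ($i\in I$), with relations
\begin{gather*}
K_iE_j=q_{ij}E_jK_i,\quad K_iF_j=q_{ij}^{-1}F_jK_i,\quad L_iE_j=q_{ij}^{-1}E_jL_i,\quad L_iF_j=q_{ij}F_jL_i,\\
[E_i,F_j]=\delta_{ij}(1-q_{ii}^{-1})(L_i-K_i),
\end{gather*}
and the quantum Serre relations. The elements $K_iL_i$ are central, and the quotient by $K_iL_i=1$ is the usual algebra. The elements $K_i,L_i$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes L_i+1\otimes F_i.
\]
A \emph{rescaling} is a Hopf automorphism $E_i\mapsto\omega_iE_i$, $F_i\mapsto\omega_i^{-1}F_i$ that fixes $K_i,L_i$. We write $V(y)$ for the twist of a module $V$ by the rescaling with all $\omega_i=y$.

\subsection{Quantum matrices}\label{qm}
A square matrix over an algebra is a \emph{quantum matrix} if each of its $2\times2$ submatrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ satisfies
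\begin{gather*}
BA=qAB,\quad CA=qAC,\quad DB=qBD,\quad DC=qCD,\quad BC=CB,\\
AD-q^{-1}BC=DA-qBC.
\end{gather*}
The last expression is the quantum determinant of the submatrix. We use the following standard facts \cite{PW}. Quantum minors obey the Laplace and Cauchy--Binet formulas. The $N$-th power of a quantum minor of $t$ is the corresponding minor of the matrix $(t_{ij}^N)$. If $t,t'$ are quantum matrices and the entries of $t$ commute with those of $t'$, then $tt'$ is a quantum matrix, and its matrix of $N$-th powers is the product of those of $t$ and $t'$.

Let $W=\bigoplus_{m\in\Z_N}\C|m\rangle$, with $X|m\rangle=|m+1\rangle$ and $Z|m\rangle=q^m|m\rangle$. A \emph{block} with parameters $(\mathsf a,\mathsf b,\mathsf c,\delta)\in(\C^\times)^4$ is the quantum matrix
\[
t=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad A=\mathsf aX,\quad B=\mathsf bZ,\quad C=\mathsf cZ,\quad D=A^{-1}(\delta+q^{-1}BC),
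\]
where $D$ is required to be invertible. Its quantum determinant is $\delta$. Its matrix $\bar t$ of $N$-th powers is a matrix of scalars with $\det\bar t=\delta^N$. Put
\[
\bu=B,\quad \bw=\delta C^{-1},\quad Q=DB^{-1},\quad Q^*=DC^{-1},\quad A^*=\delta^{-1}A.
\]
Then
\begin{equation}\label{osc}
\begin{aligned}
AQ^*&=\bw+q^{-1}\bu,& Q^*A&=\bu+q^{-1}\bw,\\
QA^*&=\bw^{-1}+q^{-1}\bu^{-1},\qquad& A^*Q&=\bu^{-1}+q^{-1}\bw^{-1}.
\end{aligned}
\end{equation}
We also need the scalars $\mu=\bu\bw$, $u=\bu^N$ and $v=-\bw^N$. They satisfy $u-v=\bar A\bar D/\bar C\neq0$.

For an invertible matrix $M$ over an algebra, define $\tilde M$ by $\tilde M_{ij}=(-q)^{j-i}(M^{-1})_{ji}$. If the entries of $M$ commute with those of $M'$, then $\widetilde{MM'}=\tilde M\tilde M'$. For a block,
\begin{equation}\label{dual}
\tilde t=\delta^{-1}\begin{pmatrix}D&C\\B&A\end{pmatrix}.
\end{equation}

\section{Shiftability conditions and minimal cyclic modules}\label{S3}

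\subsection{Shiftability conditions}
Let $\mathcal A=\C[\bu_j^{\pm1},\bw_j^{\pm1}: 1\leq j\leq n]$, with the shift operators $\zeta_i(\bu_j)=q^{-(\gamma_i,e_j)}\bu_j$ and $\zeta_i(\bw_j)=q^{(\gamma_i,e_j)}\bw_j$. Regard $K_i$ as an element of $\mathcal A$ by
\begin{equation}\label{KL}
K_0=\bu_1^{-\epsilon_0},\qquad K_i=\bu_i\bu_{i+1}^{-1}\ \ (0<i<n),\qquad K_n=\bu_n^{\epsilon_n},
\end{equation}
and define $L_i$ by the same formulas with $\bw$ in place of $\bu$. For the algebra $U$, the system of \cite[Section 4]{Liu} takes the form
\begin{equation}\label{shift}
\zeta_i(\phi_i)-\phi_i=(1-q_{ii}^{-1})(L_i-K_i),\qquad \phi_i\phi_j=\zeta_j^{-1}(\phi_i)\zeta_i^{-1}(\phi_j)\quad(i\neq j).
\end{equation}
A pair satisfying the second equation is called \emph{$(i,j)$-shiftable}. Substitution shows that a solution is
\begin{gather*}
\phi_i=(\bu_i+q^{-1}\bw_i)(\bu_{i+1}^{-1}+q^{-1}\bw_{i+1}^{-1})\qquad(0<i<n),\\
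\phi_0=\prod_{r=1}^{\epsilon_0}(\bu_1^{-1}+q^{1-2r}\bw_1^{-1}),\qquad
\phi_n=\prod_{r=1}^{\epsilon_n}(\bu_n+q^{1-2r}\bw_n).
\end{gather*}

\subsection{Realization of minimal cyclic modules}
The weighting procedure produces a module from each orbit of the shifts on the characters of $\mathcal A$. At our value of $q$ an orbit has $N^n$ points. By \eqref{osc}, the factors of the $\phi_i$ are products of entries of blocks, so these modules can be written as follows.

Take blocks $t_1,\dots,t_n$, with $t_j$ acting on the $j$-th factor (the $j$-th \emph{layer}) of $V=W^{\otimes n}$. Take also $\xi,\eta\in\C^\times$. Let $K_i,L_i$ act by \eqref{KL}, and put
\begin{equation}\label{EF}
\begin{aligned}
E_0&=\eta\,Q_1^{\epsilon_0},& F_0&=q^{1-\epsilon_0}\eta^{-1}(A_1^*)^{\epsilon_0},\\
E_i&=A_iQ_{i+1},\qquad& F_i&=Q_i^*A_{i+1}^*\qquad(0<i<n),\\
E_n&=\xi A_n^{\epsilon_n},& F_n&=q^{1-\epsilon_n}\xi^{-1}(Q_n^*)^{\epsilon_n}.
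\end{aligned}
\end{equation}

\begin{proposition}
These formulas define a minimal cyclic $U$-module.
\end{proposition}

\begin{proof}
The operators $E_i,F_i$ are invertible weighted shifts of degrees $\pm\gamma_i$, and $E_ifE_i^{-1}=\zeta_i(f)$ for $f\in\mathcal A$. By \eqref{osc}, $F_iE_i=\phi_i$, hence $E_iF_i=\zeta_i(\phi_i)$. So the formula for $[E_i,F_i]$ follows from \eqref{shift}. For $i\neq j$, the operators $E_i$ and $F_j$ commute, because in a common layer both act by multiples of powers of $A$, or both by multiples of powers of $Q$.

Up to scalars, $A_j$ and $Q_j$ are the creation and annihilation operators of a $q$-oscillator. Thus $E_i,F_i$ are multiples of the images of Chevalley generators under Hayashi's homomorphisms \cite{Ha}, \cite[Proposition 4.5]{Liu}. Their Serre relations are identities over $\Z[q^{\pm1/2}]$, and so hold at a root of unity. Finally, the $K_i$ separate the basis vectors.
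\end{proof}

Let $\cM$ be the family of these modules. To a member of $\cM$ we attach the scalars $u_j,v_j,\mu_j$ of its blocks, and also
\[
z=\eta^{k_0}\xi^{k_n}\prod_{j=1}^n\delta_j^2.
\]
Primes will refer to a second module.

\begin{lemma}\label{iso}
Let $V,V'\in\cM$ satisfy $u_j=u_j'$ and $v_j=v_j'$ for all $j$.
\begin{enumerate}
\item If $\mu_j=\mu_j'$ for all $j$, then $V'$ is isomorphic to the twist of $V$ by a rescaling $(\omega_i)$ with $\prod_i\omega_i^{k_i}=z'/z$.
\item $V\cong V'$ if and only if $\mu_j=\mu_j'$ for all $j$, $\bar E_i=\bar E_i'$ for all $i$, and $z=z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{EF},
\[
E_0^{k_0}E_1^{k_1}\cdots E_n^{k_n}=z\prod_jQ_j^2(A_j^*)^2.
\]
By \eqref{osc}, the product on the right is a fixed element of $\mathcal A$, and it acts invertibly.

For (1), conjugate by a monomial in the $X_j$ so that the operators $\bu_j,\bw_j$ of the two modules coincide. Then $E_i'=\omega_iE_i$ by \eqref{osc}, and $F_i'=\omega_i^{-1}F_i$ because $F_iE_i=\phi_i$. The displayed identity gives $z'/z$.

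Under the conditions of (2) we have $\omega_i^N=1$. Conjugation by a monomial in the $Z_j$ makes $\omega_1=\dots=\omega_n=1$. Then $\omega_0^{k_0}=1$, so $\omega_0=1$. Conversely, since $N$ is odd, an isomorphism intertwines $\bu_j$ and $\bw_j$, by \eqref{KL} and the equality of their $N$-th powers. It therefore preserves $\mu_j$ and $z$, and it clearly preserves $\bar E_i$.
\end{proof}

\subsection{Irreducibility of tensor products}
Fix $V\in\cM$. The shifts $\zeta_i$ act on its diagonal operators by conjugation with $E_i$.

\begin{lemma}\label{oneside}
Let $k\in I$ and $c\in\C^\times$. No diagonal operator $\phi$ on $V$ satisfies $\zeta_k(\phi)-\phi=cK_k$ with $(\phi,\phi_j)$ being $(k,j)$-shiftable for all $j\neq k$.
\end{lemma}

\begin{proof}
Divide the shiftability equation of $(\phi,\phi_j)$ by that of $(\phi_k,\phi_j)$. It follows that $\phi/\phi_k$ is fixed by $\zeta_j$ for all $j\neq k$, and so is a scalar. By \eqref{shift}, $K_k$ is then a multiple of $L_k-K_k$. This is impossible, since $L_kK_k^{-1}$ is not a scalar.
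\end{proof}

\begin{lemma}\label{gen}
The operators $E_0,\dots,E_n$ generate $\End V$.
\end{lemma}

\begin{proof}
For $1\leq j\leq n$, the operators $E_{j-1}$ and $E_j$ share only the $j$-th layer. There they act by multiples of $Q^e$ and $X^{e'}$, with $ee'\in\{1,2\}$. Write $Q=X^{-1}g(Z)$, where $g(Z)$ is a combination of $Z$ and $Z^{-1}$ with nonzero coefficients. The group commutator of $E_{j-1}$ and $E_j$ has the form $g(q^kZ_j)/g(q^lZ_j)$ with $|k-l|=ee'$. This is a nonconstant M\"obius function of $Z_j^2$, so it generates $\C[Z_j]$. We thus obtain all diagonal operators, and then all shifts.
\end{proof}

\begin{proposition}\label{irr}
Let $V\in\cM$ and let $V'$ be any finite-dimensional irreducible $U$-module. Then $V(y)\otimes V'$ is irreducible for all but finitely many $y$.
\end{proposition}

\begin{proof}
Put $\tau=y^{-1}$. Let $\mathcal B$ be the $\C(\tau)$-algebra generated by
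\[
\mathcal E_i=E_i\otimes1+\tau K_i\otimes E_i,\qquad \tau F_i\otimes L_i+1\otimes F_i,\qquad K_i\otimes K_i,\qquad L_i\otimes L_i.
\]
Let $\mathcal B_0$ be the algebra of values at $\tau=0$ of those elements of $\mathcal B$ that are regular there. It suffices to prove that $\mathcal B_0=\End(V\otimes V')$. By Lemma \ref{gen}, $\mathcal B_0=\End V\otimes\mathcal B'$ for an algebra $\mathcal B'$, and $\mathcal B'$ contains all $F_i,K_i,L_i$. By Burnside's theorem we only have to show that it contains all $E_i$.

Suppose that $E_k\notin\mathcal B'$. Choose a linear form $\lambda$ on $\End V'$ with $\lambda(\mathcal B')=0$ and $\lambda(E_k)\neq0$. Let $f$ be a noncommutative polynomial with $f(E_0,\dots,E_n)=0$ on $V$. The value of $\tau^{-1}f(\mathcal E_0,\dots,\mathcal E_n)$ at $\tau=0$ lies in $\mathcal B_0$, so it is killed by $1\otimes\lambda$. This says that $E_i\mapsto\lambda(E_i)K_i$ defines a derivation of $\End V$. The derivation is inner: $[E_i,Y]=\lambda(E_i)K_i$ for some $Y$.

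Replace $Y$ by its component of degree $-\gamma_k$. As the $\gamma_i$ are distinct modulo $N$, we get $[E_i,Y]=\delta_{ik}\lambda(E_k)K_k$. The diagonal operator $\phi=YE_k$ then satisfies $\zeta_k(\phi)-\phi=\lambda(E_k)K_k$. For $j\neq k$, both $Y$ and $F_k$ commute with $E_j$, so $\phi$ satisfies the same shiftability equation as $\phi_k=F_kE_k$. This contradicts Lemma \ref{oneside}.
\end{proof}

\section{The rapidity curves}\label{S4}

\subsection{Curves and modules}
Call $(a,b)=(a_1,\dots,a_n,b_1,\dots,b_n)\in(\C^\times)^{2n}$ \emph{admissible} if the squares of its entries are distinct. Let $\hC=\hC_{a,b}$ be the curve of points $p=(x,y,\alpha_j^\pm,\beta_j^\pm)$ with nonzero coordinates and
\[
y^N=2x,\qquad(\alpha_j^\pm)^N=a_j\pm x,\qquad(\beta_j^\pm)^N=b_j\pm x\qquad(1\leq j\leq n).
\]
Let $V_p\in\cM$ be the module with $\xi=y^{1-\epsilon_n}$, $\eta=y$, and whose $j$-th block has parameters
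\[
(\mathsf a,\mathsf b,\mathsf c,\delta)=(-y,\ \alpha_j^+,\ \beta_j^-,\ -\beta_j^+)/\alpha_j^-.
\]
Then
\begin{equation}\label{tbar}
\bar t_j=\frac1{a_j-x}\begin{pmatrix}-2x&a_j+x\\ b_j-x&a_j-b_j\end{pmatrix},\qquad u_j=\frac{a_j+x}{a_j-x},\qquad v_j=\frac{b_j+x}{b_j-x}.
\end{equation}
Let $\sigma=0,1,2$ for $C_n^{(1)},A_{2n}^{(2)},D_{n+1}^{(2)}$, respectively. The scalars $(x,\mu_1,\dots,\mu_n,z)$ of $V_p$ define a map from $\hC$ onto the \emph{rapidity curve}
\begin{equation}\label{curve}
\cC:\qquad \mu_j^N=-\frac{(a_j+x)(b_j+x)}{(a_j-x)(b_j-x)},\qquad z^N=(2x)^\sigma\prod_{j=1}^n\Big(\frac{b_j+x}{a_j-x}\Big)^2,
\end{equation}
where $x\neq0,\pm a_j,\pm b_j$.

\begin{proposition}\label{genus}
We have $V_p\cong V_{p'}$ if and only if $p$ and $p'$ have the same image in $\cC$. The curve $\cC$ is irreducible. Its genus is $1+N^n((2n-1)N-2n)$ if $\sigma=0$, and $1+N^n(2nN-2n-1)$ otherwise.
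\end{proposition}

\begin{proof}
The scalars $\bar K_i$ determine the $u_j$ up to a common sign. The sign $-1$ would give $xx'=a_j^2$ for all $j$, which is impossible. Hence $V_p\cong V_{p'}$ implies $x=x'$. Since $\bar E_i$ depends only on $x$, the first assertion follows from Lemma \ref{iso}.

The map $x$ exhibits $\cC$ as a $\Z_N^{n+1}$-cover. The local monodromies at $-a_j$ and $-b_j$ generate the group, so $\cC$ is irreducible. The branch points are $\pm a_j,\pm b_j$, together with $0,\infty$ if $\sigma\neq0$. Each has ramification index $N$, and the Riemann--Hurwitz formula gives the genus.
\end{proof}

Let $\cY_m$ be the variety of tuples $(a,b,p_1,\dots,p_m)$ with $(a,b)$ admissible and $p_k\in\hC_{a,b}$. It is obtained from an open subset of $\C^{2n+m}$ by extracting $N$-th roots of nonvanishing, pairwise nonproportional linear forms. So it is smooth and irreducible.

\begin{lemma}\label{generic}
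The module $V_{p_1}\otimes\dots\otimes V_{p_m}$ is irreducible on a dense open subset of $\cY_m$.
\end{lemma}

\begin{proof}
Irreducibility is an open condition, so one example suffices. Replace $(a_j,b_j)$ by $(\tau^{-N}a_j,\tau^Nb_j)$ and let $\tau\to0$ with $y$ fixed. Choose the roots so that $\tau\alpha_j^\pm$ tends to a fixed root of $a_j$ and $\beta_j^\pm\to\pm2^{-1/N}y$. Then $A_j/\tau$, $C_j/\tau$ and $\delta_j/\tau$ have limits proportional to $y$, while $B_j$ and $D_j$ have limits independent of $y$. After a rescaling by powers of $\tau$, the module $V_p$ therefore tends to $V^0(y)$, for a fixed $V^0\in\cM$. By Proposition \ref{irr} and induction, $V^0(y_1)\otimes\dots\otimes V^0(y_m)$ is irreducible for suitable $y_k$. The same then holds for $V_{p_1}\otimes\dots\otimes V_{p_m}$ when $\tau$ is small.
\end{proof}

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $(a,b)$ be admissible and $V=W^{\otimes n}$. There is a rational map $R$ from $\hC\times\hC$ to $\End(V\otimes V)$, regular along the diagonal, with the following properties.
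\begin{enumerate}
\item $R(p,p)=P$, and $R(p,p')\Delta(h)=\Delta^{\op}(h)R(p,p')$ on $V_p\otimes V_{p'}$ for all $h\in U$. In particular, $V_p\otimes V_{p'}\cong V_{p'}\otimes V_p$ for generic $p,p'$.
\item The Yang--Baxter equation holds:
\[
R_{12}(p_1,p_2)R_{13}(p_1,p_3)R_{23}(p_2,p_3)=R_{23}(p_2,p_3)R_{13}(p_1,p_3)R_{12}(p_1,p_2).
\]
\item The points $p,p'$ have the same image in $\cC$ if and only if $R(\cdot,p')$ is proportional to $(1\otimes g)R(\cdot,p)(1\otimes g)^{-1}$ for some $g\in GL(V)$.
\end{enumerate}
\end{theorem}

The matrix $R$ is given by \eqref{R} below. By (2), the transfer matrices built from $R$ commute. By (3), no change of bases makes the rapidity descend to a proper quotient of $\cC$.

\begin{theorem}\label{converse}
\begin{enumerate}
\item Let $V\in\cM$ be such that the $4n$ numbers $u_j^{\pm1},v_j^{\pm1}$ are distinct. Then, up to a rescaling, $V\cong V_p$ for some admissible $(a,b)$ and some $p\in\hC_{a,b}$.
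\item If $p\in\hC$, $V'\in\cM$ and $V_p\otimes V'\cong V'\otimes V_p$, then $V'\cong V_{p'}$ for some $p'\in\hC$.
\end{enumerate}
\end{theorem}

Theorem \ref{main} is proved in the next section, and Theorem \ref{converse} in Appendix \ref{App}.

\section{Construction of the $R$-matrices}\label{S5}

\subsection{Local intertwiners}
For a $2\times2$ matrix $t$, put $t_{[1]}=\operatorname{diag}(t,1)$ and $t_{[2]}=\operatorname{diag}(1,t)$. Let $s,t,t'$ be blocks acting on the three factors of $W_0\otimes W\otimes W$, where $W_0=W$. The entries of $s$ carry the index $0$, and those of $t'$ a prime. Put
\[
M=t_{[1]}t'_{[2]}=\begin{pmatrix}A&BA'&BB'\\C&DA'&DB'\\0&C'&D'\end{pmatrix},\qquad M^{\op}=t'_{[1]}t_{[2]},
\]
and consider the quantum matrices $G=s_{[2]}M$ and $G^{\op}=M^{\op}s_{[1]}$.

\begin{lemma}\label{local}
Suppose that $\bar s_{[2]}\bar t_{[1]}\bar t'_{[2]}=\bar t'_{[1]}\bar t_{[2]}\bar s_{[1]}$. Then there is an invertible operator $\cR$, unique up to a scalar, with $\cR\,G_{ij}=G^{\op}_{ij}\cR$ for all $i,j$.
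\end{lemma}

\begin{proof}
Both matrices are representations of the algebra generated by the entries $g_{ij}$ of a universal $3\times3$ quantum matrix. Denote its quantum minors by $[ij|kl]$. The following six elements commute with one another up to powers of $q$.
\begin{equation}\label{six}
\begin{array}{c|c|c}
&G&G^{\op}\\\hline
g_{11}&A&A'A_0+B'AC_0\\
g_{12}&BA'&A'B_0+B'AD_0\\
g_{13}&BB'&BB'\\
g_{21}&A_0C&C'A_0+D'AC_0\\
g_{31}&C_0C&C_0C\\
{[12|12]}&\delta A_0A'+B_0AC'&\delta_0\delta'A
\end{array}
\end{equation}
By the hypothesis and Subsection \ref{qm}, the $N$-th power of each of them acts by the same scalar in both representations. The table shows that these scalars are nonzero. Moreover, in both representations
\[
{\det}_q=\delta_0\delta\delta',\qquad[23|12]=\delta_0CC',\qquad[12|23]=\delta'B_0B.
\]
The last two are fixed multiples of $g_{13}$ and $g_{31}$, respectively.

Let $\mathcal H$ be the quotient of the universal algebra by these nine relations. In $\mathcal H$ we can solve successively for $g_{22},g_{23},g_{32},g_{33}$, using $[12|12]$, $[12|23]$, $[23|12]$ and ${\det}_q$. So the six elements generate $\mathcal H$, and $\dim\mathcal H\leq N^6$.

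In the representation $G$, the first five elements are multiples of $X$, $ZX'$, $ZZ'$, $X_0Z$ and $Z_0Z$. The product $[12|12]Z^2$ lies in the algebra they generate. Hence the image of $\mathcal H$ contains $Z^2$, and so it is all of $\End(W_0\otimes W\otimes W)$. Thus $\mathcal H$ is a full matrix algebra of size $N^3$, and its two representations of dimension $N^3$ are isomorphic.
\end{proof}

\begin{remark}\label{avg}
Explicitly, $\cR$ is proportional to $\sum_h h^{\op}\Theta h^{-1}$ for a generic operator $\Theta$. Here $h$ runs over the ordered monomials in the middle column of \eqref{six} with exponents $0,\dots,N-1$, and $h^{\op}$ is the same monomial in the last column.
\end{remark}

Let $r=(A,BA')$, $c=(DB',D')^{\mathsf T}$ and $d=BB'$ be read off from the first row and the last column of $M$. Define $\tilde r,\tilde c,\tilde d$ from $\tilde M$ in the same way, and use the superscript $\op$ for $M^{\op}$. The operator $\cR$ also intertwines $\tilde G$ and $\tilde G^{\op}$. Therefore it commutes with $d$ and $\tilde d$, and
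\begin{equation}\label{rc}
\cR\,r=r^{\op}s\,\cR,\qquad\cR\,sc=c^{\op}\cR,\qquad\cR\,\tilde r=\tilde r^{\op}\tilde s\,\cR,\qquad\cR\,\tilde s\tilde c=\tilde c^{\op}\cR.
\end{equation}

Now let $p,p'\in\hC$ with $x'\neq\pm x$. Choose the block $s$ so that
\begin{equation}\label{aux}
\delta_0=1,\qquad C_0=-q^{-1}B_0,\qquad\bar s=\frac1{x+x'}\begin{pmatrix}2x&x'-x\\x-x'&2x'\end{pmatrix}.
\end{equation}
This amounts to choosing $N$-th roots $\mathsf a_0$ and $\mathsf b_0$ of the entries of the first row of $\bar s$. Different choices are conjugate by a monomial in $X_0,Z_0$. The point of the curve $\hC$ is that this one block serves for all layers.

\begin{lemma}\label{classical}
For each $j$, the block $s$ and the $j$-th blocks $t_j,t_j'$ of $V_p,V_{p'}$ satisfy the hypothesis of Lemma \ref{local}.
\end{lemma}

\begin{proof}
For three pairs $(\lambda_k,\nu_k)$, $k=1,2,3$, put
\[
T^{kl}=\frac1{\nu_l-\lambda_k}\begin{pmatrix}\nu_k-\lambda_k&\nu_l-\nu_k\\\lambda_l-\lambda_k&\nu_l-\lambda_l\end{pmatrix}.
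\]
Let $f^{klm}$ be the following column of rational functions of a variable $\kappa$:
\[
\Big(\frac1{\kappa-\nu_k},\ \frac{\kappa-\lambda_k}{(\kappa-\nu_k)(\kappa-\nu_l)},\ \frac{(\kappa-\lambda_k)(\kappa-\lambda_l)}{(\kappa-\nu_k)(\kappa-\nu_l)(\kappa-\nu_m)}\Big)^{\mathsf T}.
\]
One checks that $T^{kl}_{[1]}f^{klm}=f^{lkm}$ and $T^{lm}_{[2]}f^{klm}=f^{kml}$. Hence both $T^{12}_{[2]}T^{13}_{[1]}T^{23}_{[2]}$ and $T^{23}_{[1]}T^{13}_{[2]}T^{12}_{[1]}$ send $f^{123}$ to $f^{321}$. The entries of $f^{123}$ are linearly independent for generic pairs, so the two products are equal. For the pairs $(x,-x)$, $(x',-x')$, $(b_j,a_j)$ we have $T^{12}=\bar s$, $T^{13}=\bar t_j$ and $T^{23}=\bar t_j'$.
\end{proof}

\subsection{Boundary vectors}
In this subsection $A,B,C,D$ are the entries of $s$. By \eqref{aux},
\[
AD=1-C^2,\qquad DA=1-B^2,
\]
and the operators $1\pm B$, $1\pm C$ are invertible. Put $\theta=y'/y$. Define a covector $\chi$ and a vector $\psi$ of $W_0$ by
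\begin{equation}\label{bdry}
\begin{aligned}
\chi A&=\chi(1-B)&&\text{if }\epsilon_n=1,\qquad&\theta\chi A&=\chi D&&\text{if }\epsilon_n=2,\\
\theta A\psi&=(1-C)\psi&&\text{if }\epsilon_0=1,&\theta A\psi&=D\psi&&\text{if }\epsilon_0=2.
\end{aligned}
\end{equation}
Each equation asks for a fixed vector of a weighted shift by $1$ or $2$ on $\Z_N$. By \eqref{aux} and $\theta^N=x'/x$, the product of the weights is $1$. So $\chi$ and $\psi$ exist and are unique up to scalars.

\begin{lemma}\label{forms}
Let $h_1,h_2$ be operators on another space with $h_2h_1=qh_1h_2$. Then
\begin{align*}
\chi\big[\xi(h_1A+h_2C)^{\epsilon_n}+\xi'(h_1B+h_2D)^{\epsilon_n}\big]&=(\xi'h_1^{\epsilon_n}+\xi h_2^{\epsilon_n})\chi,\\
\big[\eta'(Ah_1+Bh_2)^{\epsilon_0}+\eta(Ch_1+Dh_2)^{\epsilon_0}\big]\psi&=(\eta h_1^{\epsilon_0}+\eta'h_2^{\epsilon_0})\psi.
\end{align*}
\end{lemma}

\begin{proof}
Let $\epsilon_n=1$, so that $\xi=\xi'=1$. We have $\chi(1-C^2)=\chi AD=\chi(1-B)D=\chi D(1+C)$. Hence $\chi(C+D)=\chi$, which together with $\chi(A+B)=\chi$ is the claim.

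Let $\epsilon_n=2$, so that $\xi/\xi'=\theta$. After division by $\xi'$, the coefficients of $h_1^2$, $h_2^2$ and $(1+q^2)h_1h_2$ on the left are
\begin{gather*}
\chi(\theta A^2+B^2)=\chi(DA+B^2)=\chi,\qquad\chi(\theta C^2+D^2)=\theta\chi(C^2+AD)=\theta\chi,\\
\chi(\theta AC+BD)=q^{-1}\chi(D-\theta A)B=0.
\end{gather*}

For the second identity, note that $\eta'/\eta=\theta$. If $\epsilon_0=1$, then $\theta(1-B^2)\psi=\theta DA\psi=D(1-C)\psi=(1+B)D\psi$. Hence $(\theta B+D)\psi=\theta\psi$, which together with $(\theta A+C)\psi=\psi$ is the claim. If $\epsilon_0=2$, the three coefficients are
\begin{gather*}
(\theta A^2+C^2)\psi=(AD+C^2)\psi=\psi,\qquad(\theta B^2+D^2)\psi=\theta(B^2+DA)\psi=\theta\psi,\\
(\theta AB+CD)\psi=q^{-1}B(\theta A-D)\psi=0.\qedhere
\end{gather*}
\end{proof}

\subsection{The intertwiner}
Let $\cR_j$ be the operator given by Lemmas \ref{local} and \ref{classical}, acting on $W_0$ and on the $j$-th layers of $V_p$ and $V_{p'}$. Define operators on $V_p\otimes V_{p'}$ by
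\begin{equation}\label{R}
R^\circ=\chi\,\cR_n\cdots\cR_2\cR_1\,\psi,\qquad R(p,p')=\frac{N^{2n}R^\circ}{\tr(PR^\circ)}.
\end{equation}
The denominator is dealt with in Proposition \ref{limit}.

\begin{proposition}\label{inter}
We have $R^\circ\Delta(h)=\Delta^{\op}(h)R^\circ$ for all $h\in U$.
\end{proposition}

\begin{proof}
Attach the index $j$ to the elements $r,c,d$ of the $j$-th layer. Then $\bu_j\otimes\bu_j=d_j$ and $\bw_j\otimes\bw_j=\tilde d_j^{-1}$. These commute with $T=\cR_n\cdots\cR_1$, which settles $K_i$ and $L_i$. From \eqref{dual} and \eqref{EF} we get, for $0<i<n$,
\begin{align*}
\Delta E_i&=r_ic_{i+1}d_{i+1}^{-1},&\Delta F_i&=\tilde r_i\tilde c_{i+1}\tilde d_i^{-1},\\
\Delta E_n&=\xi r_{n,1}^{\epsilon_n}+\xi'r_{n,2}^{\epsilon_n},&\Delta F_n&\doteq(\xi'\tilde r_{n,1}^{\epsilon_n}+\xi\tilde r_{n,2}^{\epsilon_n})\tilde d_n^{-\epsilon_n},\\
\Delta E_0&\doteq(\eta c_{1,1}^{\epsilon_0}+\eta'c_{1,2}^{\epsilon_0})d_1^{-\epsilon_0},&\Delta F_0&\doteq\eta'\tilde c_{1,1}^{\epsilon_0}+\eta\tilde c_{1,2}^{\epsilon_0}.
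\end{align*}
Here $\doteq$ means equality up to a nonzero scalar that is symmetric in $p,p'$. The formulas for $\Delta^{\op}$ are obtained by adding the superscript $\op$ and exchanging $\xi\leftrightarrow\xi'$ and $\eta\leftrightarrow\eta'$.

By \eqref{rc},
\[
\cR_{i+1}\cR_i\,r_ic_{i+1}=r_i^{\op}\,\cR_{i+1}\,sc_{i+1}\,\cR_i=r_i^{\op}c_{i+1}^{\op}\,\cR_{i+1}\cR_i.
\]
The other $\cR_l$ commute with $r_ic_{i+1}$ and with $r_i^{\op}c_{i+1}^{\op}$. So $T$ intertwines the two actions of $E_i$ for $0<i<n$. The same computation with tildes treats $F_i$.

At the ends we have $Tr_n=r_n^{\op}sT$ and $c_1^{\op}T=Tsc_1$, and the same with tildes. Now apply Lemma \ref{forms}, recalling that $\tilde s=\left(\begin{smallmatrix}D_0&C_0\\B_0&A_0\end{smallmatrix}\right)$. Its first identity, with $(h_1,h_2)=(r^{\op}_{n,1},r^{\op}_{n,2})$ and $(\tilde r^{\op}_{n,2},\tilde r^{\op}_{n,1})$, treats $E_n$ and $F_n$. Its second identity, with $(h_1,h_2)=(c_{1,1},c_{1,2})$ and $(\tilde c_{1,2},\tilde c_{1,1})$, treats $E_0$ and $F_0$. In all four cases $h_2h_1=qh_1h_2$.
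\end{proof}

\begin{proposition}\label{limit}
Formula \eqref{R} defines a rational map on $\cY_2$. It is regular, and equal to $P$, at every point with $p=p'$.
\end{proposition}

\begin{proof}
Consider a sequence in $\cY_2$ with $x'\neq\pm x$ that converges to a point with $p=p'$. Choose the roots so that $\mathsf a_0\to1$. Then $\mathsf b_0\to0$, $s\to\operatorname{diag}(X_0,X_0^{-1})$ and $\theta\to1$. Normalize $\cR_j,\chi,\psi$ to have norm one, and pass to a subsequence along which they converge.

Divide the row $g_{31}$ of \eqref{six} by $\mathsf b_0$. The six intertwining equations for $\cR_j$ then have limits. In the limit the operators of the middle column still generate the full matrix algebra, by the argument of Lemma \ref{local}. Consider the invertible operator
\[
\cR^{0}\big(w\otimes|m\rangle\otimes|m'\rangle\big)=X^{m-m'}w\otimes|m'\rangle\otimes|m\rangle.
\]
Conjugation by it acts as
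\[
X\mapsto X_0X',\quad X'\mapsto X_0^{-1}X,\quad Z\leftrightarrow Z',\quad X_0\mapsto X_0,\quad Z_0\mapsto Z_0Z(Z')^{-1}.
\]
So $\cR^0$ solves the limiting equations, and $\lim\cR_j$ is a nonzero multiple of $\cR^0$.

By \eqref{bdry}, the limits of $\chi$ and $\psi$ are fixed by $X_0$. They are thus nonzero multiples of the covector and the vector with all coordinates $1$, whose pairing is $N$. It follows that $R^\circ$ tends to a nonzero multiple of $P$. Hence the denominator in \eqref{R} is nonzero near the diagonal, and $R\to P$.

By Remark \ref{avg} and \eqref{bdry}, $R$ is rational in the coordinates of $\cY_2$ and in $\mathsf a_0,\mathsf b_0$. It does not depend on the choice of $\mathsf a_0,\mathsf b_0$, because a change of choice is a conjugation in $W_0$. So $R$ is rational on $\cY_2$. Being bounded near each point of the diagonal of this smooth variety, it is regular there.
\end{proof}

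\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit}, $R$ restricts to a rational map on $\hC\times\hC$ for each admissible $(a,b)$, and it is invertible near the diagonal. Proposition \ref{inter} now gives (1).

At a generic point of $\cY_3$, both sides of the equation in (2) are isomorphisms between the same two modules, and these are irreducible by Lemma \ref{generic}. So the two sides differ by a scalar factor. They have the same determinant, so this factor is a root of unity, and it is constant because $\cY_3$ is irreducible. Where $p_1=p_2=p_3$, both sides are regular and equal. Hence the factor is $1$. The identity therefore holds wherever both sides are regular, and in particular on $\hC^3$ for each admissible $(a,b)$.

For (3), a deck transformation of $\hC\to\cC$ changes $V_p$ by conjugation with a fixed monomial $g$ in the $X_j,Z_j$, by the proof of Lemma \ref{iso}. Lemma \ref{generic} gives the required proportionality at generic points of $\cY_2$, and it extends by continuity.

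Conversely, suppose that the proportionality holds. Let primes denote the action of $U$ on $V_{p'}$ transported by $g^{-1}$. For generic $p_0$, the matrix $R(p_0,p)$ is then an intertwiner for the tensor product of $V_{p_0}$ with this action. Letting $p_0\to p$, we obtain
\[
K_i\otimes K_i'=K_i'\otimes K_i,\qquad E_i\otimes1+K_i\otimes E_i'=E_i'\otimes1+K_i'\otimes E_i.
\]
Thus $K_i'=cK_i$, $E_i-E_i'=\lambda K_i$ and $cE_i-E_i'=\lambda$ for some scalars $c,\lambda$. Since $1,K_i,E_i$ are linearly independent, $c=1$ and $\lambda=0$. In the same way $L_i'=L_i$ and $F_i'=F_i$. So $V_p\cong V_{p'}$, and Proposition \ref{genus} applies.
\end{proof}

\appendix
\section{Proof of Theorem \ref{converse}}\label{App}

For (1), put $x=1$, $a_j=(u_j+1)/(u_j-1)$ and $b_j=(v_j+1)/(v_j-1)$. The hypothesis makes $(a,b)$ admissible. Choose $p$ over $x=1$ with the same $\mu_j$ as $V$, and apply Lemma \ref{iso}(1).

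For (2), unprimed symbols refer to $V_p$ and primed ones to $V'$. By \eqref{tbar}, the numbers $u_j^{\pm1},v_j^{\pm1},1,-1$ are distinct. Put
\[
u_0=u_1^{1-\epsilon_0},\qquad u_{n+1}=u_n^{1-\epsilon_n},
\]
and likewise for $V'$. Then $\bar K_i=u_i/u_{i+1}$ for all $i\in I$. We write
\[
[z_1,z_2,z_3,z_4]=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}.
\]

\begin{lemma}\label{A1}
The numbers $\bar E_i/(1-\bar K_i)$ and $\bar F_i/(1-\bar L_i)$ are defined and are the same for $V_p$ and $V'$. So are the cross-ratios $[u_i,v_i,u_{i+1},v_{i+1}]$ for $0<i<n$, and $[u_n,v_n,1,-1]$ if $\epsilon_n=1$.
\end{lemma}

\begin{proof}
We have $\Delta(E_i^N)=E_i^N\otimes1+K_i^N\otimes E_i^N$. Comparing its values on the two tensor products gives $\bar E_i(1-\bar K_i')=\bar E_i'(1-\bar K_i)$. The right side is nonzero, so $\bar K_i'\neq1$. The argument for $F_i$ is the same. By \eqref{osc}, the product of the two numbers is $-[u_i,v_i,u_{i+1},v_{i+1}]$ for $0<i<n$. It is $-\frac12[u_n,v_n,1,-1]$ for $i=n$ and $\epsilon_n=1$.
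\end{proof}

These cross-ratios are different from $0$ and $1$. So for $0<i<n$ the points $u_i',v_i',u_{i+1}',v_{i+1}'$ are distinct, and they are the images of $u_i,v_i,u_{i+1},v_{i+1}$ under a M\"obius transformation $m_i$. The next lemma glues the $m_i$ together.

\begin{lemma}\label{A2}
For $1\leq j\leq n$, the cross-ratio $[u_{j-1},u_j,u_{j+1},v_j]$ is defined and is the same for $V_p$ and $V'$.
\end{lemma}

\begin{proof}
Put $i=j-1$ and $H=(E_iE_j-q_{ij}E_jE_i)/(1-q_{ij}^2)$. Then
\[
\Delta(H)=H\otimes1+E_iK_j\otimes E_j+K_iK_j\otimes H.
\]
The nodes $i,j$ span a diagram of type $A_2$ or $B_2$, and $H$ is a multiple of a root vector. For finite types, the $N$-th powers of the positive root vectors and of the $K^{\pm1}$ generate a Hopf subalgebra \cite{DKP}. So only degrees divisible by $N$ occur in the two tensor factors of $\Delta(H^N)$. This forces
\[
\Delta(H^N)=H^N\otimes1+E_i^NK_j^N\otimes E_j^N+K_i^NK_j^N\otimes H^N.
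\]
In the $j$-th layer, \eqref{osc} gives $QA-q^{-1}AQ=(1-q^{-2})C$, and hence
\[
QA^2-q^{-2}A^2Q=(1-q^{-4})CA,\qquad Q^2A-q^{-2}AQ^2=(1-q^{-4})QC.
\]
On every module in $\cM$ we therefore have
\[
\bar H=\bar E_i\bar E_j\,\frac{\bar C_j}{\bar A_j\bar Q_j}=\bar E_i\bar E_j\,\frac{u_j}{u_j-v_j}.
\]

By the coproduct formulas, the matrix
\[
\begin{pmatrix}\bar K_i\bar K_j&\bar E_i\bar K_j&\bar H\\0&\bar K_j&\bar E_j\\0&0&1\end{pmatrix}
\]
is multiplicative under tensor products. So the matrices of $V_p$ and $V'$ commute. The first has $1$ as a simple eigenvalue, with an eigenvector $(w_1,w_2,1)^{\mathsf T}$, and this vector is then fixed by the second as well. Here $w_2=\bar E_j/(1-\bar K_j)$. Put $w_0=\bar E_i/(1-\bar K_i)$ and $\rho=w_1/(w_0w_2)$. By Lemma \ref{A1}, the first coordinate of the eigenvector equation reads, for both modules,
\[
(u_{j-1}-u_j)(u_{j+1}-v_j)=\rho\,(u_{j-1}-u_{j+1})(u_j-v_j).
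\]
If $u'_{j-1}=u'_{j+1}$, this common value would equal $u_j'$ or $v_j'$. That contradicts the distinctness noted above, since one of $j\pm1$ lies in $\{1,\dots,n\}$. So both cross-ratios are defined and equal $\rho$.
\end{proof}

By Lemma \ref{A2}, $m_{j-1}$ and $m_j$ agree at $u_j$, $v_j$ and $u_{j+1}$ for $1<j<n$. So all the $m_i$ equal a single transformation $m$. The cases $j=1$ and $j=n$ of the lemma give $m(u_0)=u_0'$ and $m(u_{n+1})=u'_{n+1}$.

If $\epsilon_n=1$, it follows that $m(1)=1$, and then $m(-1)=-1$ by Lemma \ref{A1}.

If $\epsilon_0=\epsilon_n=2$, it follows that $m(1/u)=1/m(u)$ at the four points $u=u_1^{\pm1},u_n^{\pm1}$, and hence identically. So $m$ permutes the fixed points $1,-1$ of the inversion. Suppose that it exchanges them. Replace every block $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $V'$ by $\left(\begin{smallmatrix}A&-B\\C&-D\end{smallmatrix}\right)$. This does not change the module $V'$, and it replaces $m$ by $-m$.

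In all cases we may thus assume that $m$ fixes $1$ and $-1$. Then $m$ multiplies $(u-1)/(u+1)$ by a constant. By \eqref{tbar}, the numbers $u_j',v_j'$ are therefore given by the same formulas as $u_j,v_j$, with $x$ replaced by some $x'\neq0,\pm a_j,\pm b_j$.

By Theorem \ref{main}(1) and Lemma \ref{A1}, the function $\bar E_i/(1-\bar K_i)$ is constant on $\hC$. Hence $V'$ has the same scalars $\bar E_i$ as $V_{p'}$, for any $p'$ over $x'$. Their scalars $\mu_j^N$ agree too, and so do their scalars $z^N$, by Lemma \ref{iso}(1). Since $\hC\to\cC$ is onto, we can choose $p'$ with the same $\mu_j$ and $z$ as $V'$. Lemma \ref{iso}(2) then gives $V'\cong V_{p'}$. \qed

\end{document}
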